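\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\wh}{\widehat}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
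\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\labelenumi}{\theenumi.}

\begin{document}

\title{Sets of lengths in non-Hermite orders over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $R$ be a classical order, not necessarily maximal, in a separable algebra over a global field.
  We prove that $R$ has a non-free finitely generated stably free module if and only if every finite bounded poset occurs as the poset of left divisors of an element of $R$.
  In this case every finite non-empty subset of $\bN_{\ge 2}$ is a set of lengths, and there is no transfer homomorphism to any commutative monoid.
  Together with Smertnig's transfer theorem, this determines the system of sets of lengths of every classical maximal order in a central simple algebra over a global field.
  We also construct an order whose stably free modules are free but whose set of distances is infinite.
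\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a cancellative semigroup with identity. An \emph{atom} of $H$ is a non-unit that is not a product of two non-units. The \emph{set of lengths} $\sL(a)$ of a non-unit $a$ is the set of all $l$ such that $a$ is a product of $l$ atoms, and $\sL(a)=\{0\}$ if $a$ is a unit. These sets form the \emph{system of sets of lengths} $\cL(H)$. The differences of consecutive elements of sets of lengths form the \emph{set of distances} $\Delta(H)$, and $\cU_k(H)$ is the union of the sets of lengths that contain $k$. We call $\cL(H)$ \emph{full} if it contains every finite non-empty subset of $\bN_{\ge 2}$. All these invariants can be read off from the \emph{divisor posets}
\[
  \cD(a) = \{\, bH \mid b \in H,\ aH \subset bH \,\},
\]
ordered by reverse inclusion. The poset $\cD(a)$ is \emph{bounded}, that is, it has a least and a greatest element, and its maximal chains describe the factorizations of $a$.

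For commutative Krull monoids with prime divisors in all classes there is a sharp dichotomy. If the class group is finite, then the set of distances is finite and sets of lengths are highly structured (\cite{ghk06}). If it is infinite, then the system of sets of lengths is full by a theorem of Kainrath \cite{kainrath99}. Frisch \cite{frisch13} proved that the system is also full for the ring of integer-valued polynomials.

Now let $\cO$ be a holomorphy ring in a global field $K$, let $R$ be a classical $\cO$-order, and let $R^\bullet$ be its semigroup of non-zero-divisors. The ring $R$ is \emph{Hermite} if all its finitely generated stably free modules are free. For a maximal order $R$ in a central simple $K$-algebra $A$, Smertnig proved two theorems. If $R$ is Hermite, then there is a transfer homomorphism from $R^\bullet$ to the monoid $\cB(\cC_A(\cO))$ of zero-sum sequences over a ray class group of $\cO$ (\cite[Theorem 1.1]{smertnig13}). If $R$ is not Hermite and $\cO$ is the ring of integers of a number field, then there is no transfer homomorphism to a monoid of zero-sum sequences, $\Delta(R^\bullet)=\bN$, and $\bN_{\ge 3} \subset \cU_k(R^\bullet)$ for $k \ge 3$ (\cite[Theorem 1.2]{smertnig13}).

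Later work has concentrated on the Hermite case. The transfer theorem was refined in \cite{baeth-smertnig15} and extended to hereditary orders in \cite{smertnig19}; see also the earlier paper \cite{estes91} and the survey \cite{smertnig26}. Non-hereditary Hermite orders are studied in \cite{baeth-smertnig18,barendrecht21}, and the Hermite orders in definite quaternion algebras over number fields are classified in \cite{smertnig-voight19}. To our knowledge, \cite[Theorem 1.2]{smertnig13} has remained the strongest result in the non-Hermite case. It does not say which sets are sets of lengths, and it covers neither function fields nor non-maximal orders. Our main theorem settles all three points.

\begin{thm} \label{thm:main}
  Let $\cO$ be a holomorphy ring in a global field $K$, $A$ a separable $K$-algebra, and $R$ a classical $\cO$-order in $A$ that is not Hermite. Then every finite bounded poset is isomorphic to $\cD(a)$ for some $a \in R^\bullet$. Moreover,
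  \begin{enumerate}
    \item For every finite non-empty $L \subset \bN_{\ge 2}$ and every map $f \colon L \to \bN$, there is an $a \in R^\bullet$ with $\sL(a)=L$ that has exactly $f(l)$ rigid factorizations of length $l$ for each $l \in L$.
    \item The system $\cL(R^\bullet)$ is full. In particular, $\Delta(R^\bullet)=\bN$ and $\cU_k(R^\bullet)=\bN_{\ge 2}$ for all $k \ge 2$.
    \item There are atoms $u,v \in R^\bullet$ with $\sL(uv)=\{2\}$ and $\sL(vu)=\{2,3\}$. Hence no homomorphism from $R^\bullet$ to a commutative semigroup preserves sets of lengths.
  \end{enumerate}
\end{thm}

The third statement excludes transfer homomorphisms, and also the weak transfer homomorphisms of \cite{baeth-smertnig15}, to all commutative monoids. The theorem applies, for instance, to the maximal orders in definite quaternion algebras over $\bQ$ of discriminant other than $2$, $3$, $5$, $7$, $13$, and to the integral group rings of the generalized quaternion groups of order $4n$ with $n \ge 6$ (\cite{swan83}). Combining it with the known transfer theorems, we obtain the analogue of the commutative dichotomy.

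\begin{cor} \label{cor:dichotomy}
  Let $\cO$ be a holomorphy ring in a global field $K$, and $R$ a classical hereditary $\cO$-order in a central simple $K$-algebra $A$. The following are equivalent.
  \begin{enumerate}
    \item[(a)] $R$ is Hermite.
    \item[(b)] There is a transfer homomorphism from $R^\bullet$ to a monoid of zero-sum sequences.
    \item[(c)] $\Delta(R^\bullet)$ is finite.
    \item[(d)] $\cL(R^\bullet)$ is not full.
  \end{enumerate}
  If $R$ is maximal, then $\cL(R^\bullet)=\cL(\cB(\cC_A(\cO)))$ when these conditions hold. When they fail, $\cL(R^\bullet)$ consists of $\{0\}$, $\{1\}$, and the finite non-empty subsets of $\bN_{\ge 2}$.
\end{cor}

It is natural to ask what remains of this for arbitrary orders. The next two theorems show that divisor posets always detect the Hermite property, whereas the set of distances does not.

\begin{thm} \label{thm:converse}
  Let $\cO$, $K$, and $A$ be as in Theorem~\ref{thm:main}, and let $R$ be a classical $\cO$-order in $A$ that is Hermite. Then there is a finite bounded poset that is not isomorphic to $\cD(a)$ for any $a \in R^\bullet$.
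\end{thm}

\begin{thm} \label{thm:example}
  There is a classical $\bZ$-order $R$ in a central simple $\bQ$-algebra such that $R$ is Hermite and $\Delta(R^\bullet)$ is infinite.
\end{thm}

So the implication (a) $\Rightarrow$ (c) is false for general orders. We do not decide whether (a) $\Rightarrow$ (d) holds for them.

The proof of \cite[Theorem 1.2]{smertnig13} uses estimates for Brandt matrices and quaternary quadratic forms. Our proof of Theorem~\ref{thm:main}, given in Section~\ref{sec:main}, works instead with a maximal subfield $E$ of a simple factor of $A$. We show that $E$ and an id\`ele $c$ of $E$ can be chosen so that the ideals $c^jR$ are principal for an arbitrarily prescribed set of non-zero exponents $j$ in a given finite range. Dirichlet's theorem then replaces powers of $c$ by primes. Following such ideals through the class set by means of an auxiliary split prime is the idea of Linnik's ergodic method (see \cite{emv13}). We use it in reverse, choosing the trajectory first and the field afterwards. Theorems~\ref{thm:converse} and~\ref{thm:example} are proved in Sections~\ref{sec:converse} and~\ref{sec:example}.

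\section{Preliminaries} \label{sec:prelim}

We write $\bN$ for the positive integers and $[a,b]=\{\, x \in \bZ \mid a \le x \le b \,\}$. Modules are right modules.

\subsection{Factorizations and divisor posets}

A \emph{rigid factorization} of a non-unit $a \in H$ is an expression $a=u_1\cdots u_l$ with atoms $u_i$, taken up to insertion of products $\varepsilon\varepsilon^{-1}$ of units between consecutive atoms (\cite[Section 3]{smertnig13}). It determines the chain
\[
  H \supsetneq u_1H \supsetneq u_1u_2H \supsetneq \dots \supsetneq aH.
\]
The element $bcH$ covers $bH$ in $\cD(a)$ if and only if $c$ is an atom, and $bH=b'H$ if and only if $b' \in bH^\times$. Hence rigid factorizations of length $l$ correspond bijectively to maximal chains of length $l$ in $\cD(a)$. For transfer homomorphisms and zero-sum sequences we refer to \cite{ghk06,smertnig13}. We need only that transfer homomorphisms preserve sets of lengths, and that monoids of zero-sum sequences over finite sets have finite sets of distances.

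\subsection{Orders and id\`eles}

Let $K$ be a global field, $S$ a finite non-empty set of places containing the archimedean ones, and $\cO$ the \emph{holomorphy ring} of all elements integral outside $S$. Let $A$ be a \emph{separable} $K$-algebra, that is, a finite product of central simple algebras over finite separable extensions of $K$. A \emph{classical $\cO$-order} is a subring $R \subset A$ that contains $\cO$, is finitely generated over $\cO$, and spans $A$. Then $R^\bullet=R \cap A^\times$. For $a \in R^\bullet$ we identify $\cD(a)$ with the set of principal right ideals of $R$ containing $aR$. It is finite because $R/aR$ is finite.

Completion at a maximal ideal $\fp$ of $\cO$ is denoted by a subscript. We call $\fp$ \emph{good} if $\card{\cO/\fp}>2$ and $R_\fp$ is a product of full matrix rings over commutative discrete valuation rings. All but finitely many $\fp$ are good.

Let $\wh A^\times$ be the restricted product of the groups $A_\fp^\times$. It contains the compact open subgroup $U=\prod_\fp R_\fp^\times$, and the kernel $\wh A^1$ of the reduced norm $\nr$. The same notation is used for other algebras. If $g \in \wh A^\times$ and $J$ is a full $\cO$-lattice in $A$, then $gJ$ is the lattice with completions $g_\fp J_\fp$. Thus
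\[
  gR \text{ is principal} \quad\Longleftrightarrow\quad g \in A^\times U.
\]
Every non-zero finitely generated stably free module has the form $R^m \oplus gR$, and $gR$ is stably free if and only if $g \in A^\times \wh A^1 U$. These results are due to Fr\"ohlich and Swan (\cite{froehlich75,swan80}; see \cite{yu17} for an exposition over global fields). Consequently,
\begin{equation} \label{eq:hermite}
  R \text{ is Hermite} \quad\Longleftrightarrow\quad \wh A^1 \subset A^\times U.
\end{equation}

\subsection{Results from number theory and ergodic theory}

We use the following three classical results. Here $F$ is a global field with ad\`ele ring $\bA_F$.

\smallskip
\emph{Strong approximation and compactness} (\cite{prasad77}, \cite[Chapters I and II]{margulis91}).
Let $B$ be a central simple $F$-algebra of degree at least $2$, and $\bG$ the algebraic group of elements of reduced norm one. For a place $v$, the group $\bG(F_v)$ is compact if and only if $B_v$ is a division algebra. If it is not compact, then $\bG(F)\bG(F_v)$ is dense in $\bG(\bA_F)$. If $B$ is a division algebra, then $\bG(F)$ is discrete and cocompact in $\bG(\bA_F)$.

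\smallskip
\emph{Dirichlet's theorem} (\cite[Chapter XIII]{weil74}).
Let $E/F$ be a finite separable extension, and $N \subset \bA_E^\times$ an open subgroup of finite index containing $E^\times$. Then every coset of $N$ contains, for infinitely many finite places $\fP$ of residue degree one over $F$, an id\`ele that is a uniformizer at $\fP$ and $1$ elsewhere. (The places in a given coset have positive Dirichlet density, and those of higher residue degree have density zero.)

\smallskip
\emph{Furstenberg's theorem} (\cite{furstenberg77}, \cite[Section 3]{fko82}).
Let $T$ be an invertible measure-preserving transformation of a probability space $(X,\mu)$ that is \emph{weakly mixing}, that is, all its eigenfunctions in $L^2(X)$ are constant. Then, for measurable sets $\Omega_0,\dots,\Omega_k$,
\[
  \lim_{M \to \infty} \frac1M \sum_{m=1}^M \mu\big(\Omega_0 \cap T^{-m}\Omega_1 \cap \dots \cap T^{-km}\Omega_k\big) = \mu(\Omega_0)\cdots\mu(\Omega_k).
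\]

\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}

\begin{center}
  \emph{In this section, $R$ is a classical $\cO$-order in $A$ that is not Hermite.}
\end{center}

\subsection{Reduction}

We first deduce the theorem from the following proposition, which is proved in Section~\ref{subsec:proof}.

\begin{prop} \label{prop:key}
  Let $e_1,\dots,e_r \in \bZ$ and let $Z \subset \bZ$ with $0 \in Z$. There exist distinct maximal ideals $\fp_1,\dots,\fp_r$ of $\cO$ and pairwise commuting $\varpi_1,\dots,\varpi_r \in \wh A^\times$ with the following properties.
  \begin{enumerate}
    \item The components of $\varpi_i$ away from $\fp_i$ are $1$, and $\varpi_iR$ is a maximal right ideal of $R$.
    \item For $n_1,\dots,n_r \in [0,2]$, the ideal $\varpi_1^{n_1}\cdots\varpi_r^{n_r}R$ is principal if and only if $n_1e_1+\dots+n_re_r \in Z$.
    \item If $e_1+\dots+e_r=0$, then $\varpi_1\cdots\varpi_rR=aR$ for some $a \in R^\bullet$ that commutes with every $\varpi_i$.
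  \end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Proposition~\ref{prop:key})]
  In the situation of the proposition, put $e_T=\sum_{i \in T}e_i$ and $I_T=(\prod_{i \in T}\varpi_i)R$ for $T \subset [1,r]$. The module $R/I_{[1,r]}$ is the direct sum of $r$ pairwise non-isomorphic simple modules. So the $I_T$ are exactly the right ideals of $R$ containing $I_{[1,r]}$, and $I_T \subset I_{T'}$ if and only if $T \supset T'$. Moreover, $I_T$ is principal if and only if $e_T \in Z$.

  Let $P$ be a finite bounded poset with least element $0$. If $\card P=1$, take $a=1$. Otherwise label the elements of $P \setminus\{0\}$ by $[1,r]$, and for $x \in P$ let $T_x$ be the set of labels of the $y \ne 0$ with $y \le x$. Then $x \mapsto T_x$ embeds $P$ into the power set of $[1,r]$, and its image contains $\emptyset$ and $[1,r]$. Apply the proposition with
  \[
    e_i=2^{i-1} \qquad\text{and}\qquad Z=\{\, e_{T_x} \mid x \in P \,\}.
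  \]
  The sums $e_T$ are pairwise distinct, so $I_T$ is principal if and only if $T=T_x$ for some $x \in P$. In particular $I_{[1,r]}=aR$ with $a \in R^\bullet$, and $\cD(a) \cong P$.

  \smallskip
  1, 2. Take $f(l)$ chains of length $l$ for each $l \in L$, and identify all their least elements and all their greatest elements. The maximal chains of the resulting poset are the given chains. This proves 1, and 2 follows.

  \smallskip
  3. Apply the proposition with $(e_1,e_2,e_3)=(1,3,-4)$ and $Z=\{0,1,2,5\}$, and let $a$ be as in its third statement. The relevant sums are as follows.
  \[
    \begin{array}{c|cccccccc}
      T & \emptyset & \{1\} & \{2\} & \{3\} & \{1,2\} & \{1,3\} & \{2,3\} & \{1,2,3\} \\ \hline
      e_T & 0 & 1 & 3 & -4 & 4 & -3 & -1 & 0 \\
      e_1+e_T & 1 & 2 & 4 & -3 & 5 & -2 & 0 & 1
    \end{array}
  \]
  The row of the $e_T$ shows that $\cD(a)$ is the chain $R \supsetneq \varpi_1R \supsetneq aR$. Thus $a=uv$ with atoms $u$, $v$ such that $uR=\varpi_1R$, and $\sL(uv)=\{2\}$.

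  Left multiplication by $u$ identifies $\cD(vu)$ with the set of principal right ideals between $uR$ and $auR=a\varpi_1R=\varpi_1I_{[1,3]}$. The right ideals in this interval are the $\varpi_1I_T$, and $\varpi_1I_T$ is principal if and only if $e_1+e_T \in Z$. By the last row, this holds exactly for $T=\emptyset$, $\{1\}$, $\{1,2\}$, $\{2,3\}$, $\{1,2,3\}$. Hence $\sL(vu)=\{2,3\}$. Finally, a homomorphism to a commutative semigroup takes the same value at $uv$ and $vu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
  If $R$ is Hermite, then $R^\bullet$ has a transfer homomorphism to the monoid of zero-sum sequences over a subset of its ideal class group (\cite[Theorem 4.4]{smertnig19}). This group is finite, and so (b), (c), and (d) hold. If $R$ is not Hermite, then all three fail by Theorem~\ref{thm:main}. The description of $\cL(R^\bullet)$ follows from \cite[Theorem 1.1]{smertnig13} and Theorem~\ref{thm:main}.
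\end{proof}

\subsection{A weakly mixing transformation}

If $B$ is a simple factor of $A$, we regard $B^\times$ and $\wh B^\times$ as normal subgroups of $A^\times$ and $\wh A^\times$, by putting $1$ in the other factors. We write $B^1$ for the kernel of the reduced norm on $B^\times$.

\begin{lemma} \label{lemma:factor}
  There is a simple factor $B$ of $A$ with $\wh B^1 \not\subset A^\times U$. It is a non-commutative division algebra, and $B^1$ is discrete and cocompact in $\wh B^1$.
\end{lemma}

\begin{proof}
  If $N$ is a normal subgroup of $\wh A^\times$ contained in $A^\times U$, then $NA^\times U=A^\times NU \subset A^\times U$. The group $\wh A^1$ is the product of the normal subgroups $\wh B^1$. If all of them were contained in $A^\times U$, then so would be $\wh A^1$, contrary to \eqref{eq:hermite}. So $B$ exists, and it is non-commutative because $\wh B^1 \ne 1$.

  Let $v$ be a place of the center of $B$ above $S$. If $B_v$ were not a division algebra, then $B^1$ would be dense in $\wh B^1$ by strong approximation, and $\wh B^1 \subset B^1U$ would follow. Hence $B_v$ is a division algebra for all such $v$. Therefore $B$ is a division algebra, and its ad\`elic norm one group is the product of $\wh B^1$ with a compact group. The last claim follows from this.
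\end{proof}

Fix such a $B$, with center $F$ and degree $n \ge 2$. The compact space $X=B^1 \backslash \wh B^1$ carries a probability measure $\mu$ that is invariant under right translation and positive on non-empty open sets. Choose a place $\fl$ of $F$, not above $S$, at which $B$ splits, and let $\lambda$ be a uniformizer of $F_\fl$. Then $G_\fl=\SL_n(F_\fl)$ is a direct factor of $\wh B^1$. Put
\[
  t=\diag(\lambda^{n-1},\lambda^{n-3},\dots,\lambda^{1-n}) \in G_\fl.
\]
The next lemma is a standard application of Mautner's argument \cite{mautner57}.

\begin{lemma} \label{lemma:mixing}
  The transformation $x \mapsto xt$ of $(X,\mu)$ is weakly mixing.
\end{lemma}

\begin{proof}
  The group $\wh B^1$ acts unitarily and continuously on $L^2(X)$. Let $\varphi$ be an eigenfunction of $t$, and let $y \in G_\fl$ be an elementary matrix. Then $t^jyt^{-j} \to 1$ either for $j \to \infty$ or for $j \to -\infty$. The eigenvalue has absolute value one, so
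  \[
    \lVert y\varphi-\varphi \rVert=\lVert t^jyt^{-j}\varphi-\varphi \rVert \quad\text{for all } j \in \bZ.
  \]
  Hence $y\varphi=\varphi$. Since elementary matrices generate $G_\fl$, the function $\varphi$ is $G_\fl$-invariant.

  As $G_\fl$ is normal in $\wh B^1$, the average $\varphi_W$ of $\varphi$ over a compact open subgroup $W \subset \wh B^1$ is again $G_\fl$-invariant. It is also continuous. By strong approximation $B^1G_\fl$ is dense in $\wh B^1$, so $\varphi_W$ is constant. Since $\varphi_W \to \varphi$ as $W$ shrinks, $\varphi$ is constant.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}} \label{subsec:proof}

The main step is the choice of a subfield.

\begin{lemma} \label{lemma:field}
  Let $k \in \bN_0$ and $0 \in Z \subset \bZ$. There exist a subfield $E \subset B$, separable of degree $n$ over $F$, and $c \in \wh E^\times$ such that, for all $j \in [-k,k]$, the ideal $c^jR$ is principal if and only if $j \in Z$.
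\end{lemma}

\begin{proof}
  The set $\wh B^1 \cap A^\times U$ is invariant under $B^1$ on the left and under the open subgroup $\wh B^1 \cap U$ on the right. It contains $1$, and it is not all of $\wh B^1$. Its image $\Omega \subset X$ and the complement $X \setminus \Omega$ are therefore non-empty open sets, and both have positive measure. Let $\Omega_j=\Omega$ for $j \in Z$ and $\Omega_j=X \setminus \Omega$ for $j \notin Z$. By Lemma~\ref{lemma:mixing}, Furstenberg's theorem applies to $\Omega_{-k},\dots,\Omega_k$. It yields $m \in \bN$ with $\bigcap_{j=-k}^k \Omega_jt^{-mj} \ne \emptyset$. Thus there is an $h \in \wh B^1$ such that, with $\tau=ht^mh^{-1} \in G_\fl$,
  \[
    \tau^jh=ht^{mj} \in A^\times U \quad\Longleftrightarrow\quad j \in Z \qquad\text{for all } j \in [-k,k].
  \]

  The algebra $B$ is dense in $B_\fl$. Choose $b \in B^\times$ close to $\tau$ in $B_\fl$, and let $c \in \wh B^\times$ have component $b$ at $\fl$ and $1$ elsewhere. If $b$ is close enough to $\tau$, then $c^jh \in \tau^jhU$ for all $j \in [-k,k]$, because $U$ is open. Since $\tau$ has $n$ distinct eigenvalues, we may also assume that the reduced characteristic polynomial of $b$ is separable. As $B$ is a division algebra, $E=F(b)$ is then a separable field extension of degree $n$, and $c \in \wh E^\times$.

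  Because $0 \in Z$, we have $h \in yU$ for some $y \in A^\times$. Hence $c^jh \in A^\times U$ if and only if $y^{-1}c^jy \in A^\times U$. Replacing $E$ and $c$ by $y^{-1}Ey$ and $y^{-1}cy$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  Choose $E$ and $c$ as in Lemma~\ref{lemma:field} for $k=2(\card{e_1}+\dots+\card{e_r})$, and let
  \[
    C=\wh E^\times / E^\times(\wh E^\times \cap U).
  \]
  This is the quotient of $\bA_E^\times$ by an open subgroup that contains $E^\times$ and the groups $E_v^\times$ for all $v$ above $S$. Since $S$ is non-empty, $C$ is finite. If $x,x' \in \wh E^\times$ have the same class in $C$, then $x'R=bxR$ for some $b \in E^\times$. So $xR$ is principal if and only if $x'R$ is.

  By Dirichlet's theorem, we can choose places $\fP_1,\dots,\fP_r$ of $E$ of residue degree one over $F$, and uniformizers $\varpi_i \in \wh E^\times$ at $\fP_i$, such that $\varpi_i$ has the same class as $c^{e_i}$. At each step we may avoid finitely many places. We may therefore assume that the $\fP_i$ lie over distinct good primes $\fp_i$ of $\cO$, and that $R_{\fp_i}$ contains the integral closure of $\cO$ in $E$.

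  Then the $\fp_i$-component of $\varpi_i$ lies in $R_{\fp_i}$, which is a product of matrix rings over discrete valuation rings. On $E$ the reduced norm equals the field norm to $F$. Hence the determinant of $\varpi_i$ has valuation one in one of these matrix rings, and it is a unit in the others. It follows that $R/\varpi_iR$ is simple, which proves 1.

  The id\`ele $\varpi_1^{n_1}\cdots\varpi_r^{n_r}$ has the class of $c^j$ with $j=\sum n_ie_i \in [-k,k]$, which proves 2. If $\sum e_i=0$, then $\varpi_1\cdots\varpi_r \in aU$ for some $a \in E^\times$. Then $aR \subset R$, so $a \in R^\bullet$. Since $\wh E^\times$ is commutative, 3 follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}} \label{sec:converse}

\begin{center}
  \emph{In this section, $R$ is a classical $\cO$-order in $A$ that is Hermite.}
\end{center}

By \eqref{eq:hermite}, the set $A^\times U=A^\times\wh A^1U$ is a normal subgroup of $\wh A^\times$ with abelian quotient $G$. By the Jordan--Zassenhaus theorem (\cite[\S26]{reiner75}), $G$ is finite. Thus $gR$ is principal if and only if the class of $g$ in $G$ is trivial.

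\subsection{Reduction}

The obstruction is a counting bound of Vapnik--Chervonenkis type for divisor posets without symmetries.

\begin{prop} \label{prop:traces}
  There is an $M \in \bN$, depending only on $R$, with the following property. Let $a \in R^\bullet$ be a product of two atoms, and suppose that $\cD(a)$ has no non-trivial automorphism. Then, for all $s \in \bN$ and $J_1,\dots,J_s \in \cD(a)$, there are at most $Ms^M$ sets of the form
  \[
    \{\, l \in [1,s] \mid J \subset J_l \,\} \qquad\text{with } J \in \cD(a).
  \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:converse} (assuming Proposition~\ref{prop:traces})]
  Choose $s \ge 2$ with $2^s>Ms^M$. We enlarge the power set of $[1,s]$ to a bounded poset $P$. For each $l \in [1,s]$, add a chain of $l$ new points that lie above $\emptyset$, lie below every set containing $l$, and are incomparable with everything else. Finally, add a point $z$ between $\emptyset$ and $[1,s]$ that is comparable only with these two.

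  Consider the elements of $P$ whose down-set is a chain. The maximal ones among them are $z,\{1\},\dots,\{s\}$, and their down-sets have $2,3,\dots,s+2$ elements. An automorphism of $P$ therefore fixes these down-sets pointwise. Each remaining element is determined by the singletons below it, so the automorphism is trivial.

  Suppose that $P \cong \cD(a)$. The maximal chain through $z$ shows that $a$ is a product of two atoms. If $J_l$ corresponds to $\{l\}$, then all $2^s$ subsets of $[1,s]$ are of the form considered in Proposition~\ref{prop:traces}, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:traces}}

Let $\Sigma$ be the finite set of primes that are not good. For $a \in R^\bullet$, let $\omega(a)$ be the sum of the lengths of the modules $R_\fp/aR_\fp$ with $\fp \notin \Sigma$. Then $\omega(ab)=\omega(a)+\omega(b)$.

\begin{lemma} \label{lemma:davenport}
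  If $u \in R^\bullet$ is an atom, then $\omega(u) \le \card G$.
\end{lemma}

\begin{proof}
  Let $J$ be a right ideal with $uR \subset J$ and $J_\fp=R_\fp$ for all $\fp \in \Sigma$. Then $J=gR$ for some $g \in \wh A^\times$ with trivial components at $\Sigma$. The class of $g$ in $G$ depends only on the valuations of the determinants of $g$ in the matrix factors of the rings $R_\fp$ with $\fp \notin \Sigma$. So it is a sum of classes attached to the composition factors of $R/J$.

  The part of $R/uR$ supported outside $\Sigma$ is a direct sum of modules each of which has only one isomorphism type of composition factor. Hence every subfamily of its $\omega(u)$ composition factors belongs to some $R/J$ as above. Suppose that $\omega(u)>\card G$. Among any $\card G$ elements of $G$, some non-empty subfamily has sum zero. We obtain a principal right ideal $J$ with $uR \subsetneq J \subsetneq R$, a contradiction.
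\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:traces}]
  For each $\fp$ fix a maximal order $\fM_\fp \supset R_\fp$; then $\fM_\fp=R_\fp$ for $\fp \notin \Sigma$. The ring $\fM_\fp$ is a product of matrix rings over valuation rings of division algebras, and $a=\varepsilon\delta\varepsilon'$ with $\varepsilon,\varepsilon' \in \fM_\fp^\times$ and $\delta$ diagonal (\cite[\S17]{reiner75}). Conjugating the diagonal matrix units by $\varepsilon$, we get orthogonal idempotents $e_i=e_{\fp,i} \in \fM_\fp$ with sum $1$ and with $a^{-1}e_ia \in \fM_\fp$. The $\fM_\fp$-lattices in $e_iA_\fp$ are totally ordered by inclusion.

  Let $\eta \in R_\fp^\times \cap aR_\fp^\times a^{-1}$, considered as an id\`ele. The map $J \mapsto \eta J$ fixes $R$ and $aR$. It preserves principal ideals, because $A^\times U$ is a group. So it is an automorphism of $\cD(a)$, and our hypothesis gives
  \begin{equation} \label{eq:fixed}
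    \eta J_\fp=J_\fp \qquad\text{for all } J \in \cD(a) \text{ and all } \eta \in R_\fp^\times \cap aR_\fp^\times a^{-1}.
  \end{equation}

  \smallskip
  \noindent\textbf{Claim A.} \emph{As $J$ runs through $\cD(a)$, the family $(J_\fp)_{\fp \notin \Sigma}$ takes at most $4^{\card G}$ values.}

  Let $\fp \notin \Sigma$. Since $\card{\cO/\fp}>2$, there is a $\xi \in \cO_\fp^\times$ with $1+\xi \in \cO_\fp^\times$. Applying \eqref{eq:fixed} to $\eta=1+\xi e_i$ shows $e_iJ_\fp \subset J_\fp$. Hence $J_\fp/aR_\fp$ is a direct sum of submodules of the uniserial modules $e_iR_\fp/e_iaR_\fp$. A uniserial module of length $l$ has $l+1 \le 2^l$ submodules. So there are at most $2^{\omega(a)}$ possibilities in total, and $\omega(a) \le 2\card G$ by Lemma~\ref{lemma:davenport}. This proves Claim A.

  \smallskip
  Choose $c \in \bN$ with $\fp^c\fM_\fp \subset R_\fp$ for all $\fp \in \Sigma$, and put $C=2c+2$. Let $\fp \in \Sigma$, and let $\pi$ be a uniformizer of $\cO_\fp$.

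  \smallskip
  \noindent\textbf{Claim B.} \emph{For every $J \in \cD(a)$ there are $d_i \in \bZ$ and a lattice $J'$ such that}
  \[
    J_\fp=\Big(\sum_i \pi^{d_i}e_i\Big)J' \qquad\text{\emph{and}}\qquad \pi^C\fM_\fp \subset J' \subset \fM_\fp.
  \]

  Applying \eqref{eq:fixed} to $\eta=1+\pi^{c+1}e_i$ shows $\pi^{c+1}e_iJ_\fp \subset J_\fp$, and hence $\pi^{2c+1}e_iJ_\fp\fM_\fp \subset J_\fp$. Choose $d_i$ with $\pi^{d_i+1}e_i\fM_\fp \subset e_iJ_\fp\fM_\fp \subset \pi^{d_i}e_i\fM_\fp$. With $t=\sum_i\pi^{d_i}e_i$ we get $\pi^Ct\fM_\fp \subset J_\fp \subset t\fM_\fp$. This proves Claim B.

  \smallskip
  Fix such data $(d_i,J')$ for each $J \in \cD(a)$, and let $(d_{l,i},J_l')$ be the data of $J_l$. The inclusion $J_\fp \subset (J_l)_\fp$ is equivalent to
  \[
    \Big(\sum_i \pi^{d_i-d_{l,i}}e_i\Big)J' \subset J_l'.
  \]
  If $d_i-d_{l,i}<-C$ for some $i$, this fails, as the element $\pi^Ce_i \in J'$ shows. A summand with $d_i-d_{l,i} \ge C$ maps $J'$ into $\pi^C\fM_\fp \subset J_l'$, and so it can be omitted. Thus, for given $l$, the inclusion depends only on $J'$ and on the differences $d_i-d_{l,i}$ truncated to the interval $[-C-1,C]$.

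  For a fixed $i$, the vector of these $s$ truncated differences changes at most $(2C+1)s$ times as $d_i$ runs through $\bZ$. The number of pairs $(\fp,i)$ with $\fp \in \Sigma$ depends only on $R$, and so does the number of lattices between $\pi^C\fM_\fp$ and $\fM_\fp$. Together with Claim A, this bounds the number of sets in question by a polynomial in $s$ that depends only on $R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}} \label{sec:example}

\begin{center}
  \emph{In this section, $p$ is a prime number and $D$ is a central division algebra over $\bQ_p$ of degree $6$ and invariant $1/6$.}
\end{center}

Let $v$ be the valuation of $D$ with value group $\bZ$, so that $v(p)=6$. Let $V$ be its valuation ring, $\Pi$ a uniformizer, and $\cO_E$ the ring of integers of an unramified maximal subfield $E \subset D$. For $k \in [1,6]$, the ring $\Gamma_k=\cO_E+\Pi^kV$ is local with maximal ideal $\Pi^kV$. Consider the $\bZ_p$-order
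\[
  \Lambda=\mat{\Gamma_2}{V}{pV}{\Gamma_6} \subset M_2(D).
\]

\subsection{Reduction}

\begin{prop} \label{prop:local}
  For $m \in \bN$, let
  \[
    a_m=\mat{\Pi^5}{\Pi^2}{\Pi^9}{\Pi^6+p^m} \in \Lambda^\bullet.
  \]
  Then $2 \in \sL(a_m)$ and $\max\sL(a_m) \ge m+2$, while every $k \in \sL(a_m)$ satisfies $k \le 3$ or $k>m/2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:example} (assuming Proposition~\ref{prop:local})]
  Let $D_0$ be the central division algebra over $\bQ$ with invariant $1/6$ at $p$, invariant $-1/6$ at one other prime, and invariant $0$ elsewhere. Let $A=M_2(D_0)$, and let $R$ be a $\bZ$-order in $A$ with $R_p=\Lambda$ that is maximal at all other primes.

  Since $E/\bQ_p$ is unramified, the matrices $\diag(\eta,1)$ with $\eta \in \cO_E^\times$ show that $\nr(\Lambda^\times)=\bZ_p^\times$. Hence $\nr(U)=\wh\bZ^\times$. Moreover, $\nr(A^\times)=\bQ^\times$ by the Hasse--Schilling--Maass theorem (\cite[Theorem 33.15]{reiner75}). So $\wh A^\times=A^\times\wh A^1U$. Strong approximation at the real place gives $\wh A^1 \subset A^\times U$. Thus $R$ is Hermite and every ideal $gR$ is principal.

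  In particular, the right ideal with completion $a_m\Lambda$ at $p$ and completion $R_q$ at all $q \ne p$ has a generator $b_m$, and completion at $p$ is an isomorphism $\cD(b_m) \to \cD(a_m)$. So $\sL(b_m)=\sL(a_m)$. For large $m$, this set has a distance greater than $m/2-3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

For $g \in \Lambda$ write $g=\left(\begin{smallmatrix}\alpha_g&\beta_g\\ \gamma_g&\delta_g\end{smallmatrix}\right)$. The maps $g \mapsto \alpha_g$ and $g \mapsto \delta_g$ are multiplicative modulo $pV$, and $g$ is a unit if and only if $\alpha_g$ and $\delta_g$ are units. Note that $v(\alpha_g) \ne 1$. We call $g$ \emph{degenerate} if $\delta_g$ is not a unit, that is, if $\delta_g \in pV$. A product is degenerate if and only if one of its factors is, and a non-degenerate non-unit $g$ has $v(\alpha_g) \ge 2$.

On $\Lambda^\bullet$ the function $\nu(g)=v_p(\nr g)$ is additive, and it is positive on non-units. If $\alpha_g \ne 0$, then
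\[
  \nu(g)=v(\alpha_g)+v(s_g), \qquad\text{where } s_g=\delta_g-\gamma_g\alpha_g^{-1}\beta_g.
\]
In particular, $\nu(a_m)=6m+5$. Direct multiplication shows
\begin{equation} \label{eq:two}
  a_m=\mat{\Pi^2}{0}{\Pi^6}{1}\mat100p^{\!m}\mat{\Pi^3}{1}{0}{1}=w\mat{\Pi^2}001,
  \quad w=\mat{\Pi^3}{\Pi^2}{\Pi^7}{\Pi^6+p^m}.
\end{equation}

\begin{lemma} \label{lemma:cut}
  Let $g \in \{a_m,w\}$ and $g=xy$ with $x,y \in \Lambda$. Then $v(\alpha_x)+v(\alpha_y)=v(\alpha_g)$. Moreover,
  \begin{enumerate}
    \item If $y$ is degenerate, then $v(\alpha_x)+v(\beta_y)=2$.
    \item If $x$ is degenerate, then $v(\gamma_x)=v(\alpha_x)+4$, and hence $v(\alpha_x) \ge 2$.
    \item If both are degenerate, then $v(\alpha_x)=2$, $v(\gamma_x)=6$, and $v(\beta_y)=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first assertion holds because $\alpha_g \equiv \alpha_x\alpha_y \bmod pV$ and $v(\alpha_g)<6$. If $y$ is degenerate, then $\beta_g \equiv \alpha_x\beta_y \bmod pV$, which gives 1. If $x$ is degenerate, then $\gamma_g \equiv \gamma_x\alpha_y \bmod p^2V$. Since $v(\gamma_g)=v(\alpha_g)+4<12$, this gives 2. Statement 3 follows from 1 and 2.
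\end{proof}

\begin{lemma} \label{lemma:small}
  Let $u=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ be an atom of $\Lambda^\bullet$ with $v(\alpha) \le 5$. Suppose that $u$ is non-degenerate, or $v(\alpha)=0$, or $v(\gamma)=6$, or $v(\beta)=0$. Then $\nu(u) \le 11$.
\end{lemma}

\begin{proof}
  Let $s=s_u$. If $u$ is non-degenerate, then $v(s)=0$ and $\nu(u) \le 5$. Let $u$ be degenerate and suppose $\nu(u) \ge 12$. Then $v(s) \ge 7$, so that $s$ and $\gamma\alpha^{-1}\beta$ lie in $pV$.

  If $v(\alpha)=0$, then $v(s) \ge 12$, and elementary row and column operations over $\Lambda$ transform $u$ into $\diag(\alpha,s)=\diag(\alpha,p)\diag(1,p^{-1}s)$. This is a product of two non-units, a contradiction. So $v(\alpha)>0$. If $v(\gamma)=6$, then $\alpha^{-1}\beta \in V$, and if $v(\beta)=0$, then $\gamma\alpha^{-1} \in pV$. Accordingly, one of the identities
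  \[
    u=\mat\alpha0\gamma1\mat1{\alpha^{-1}\beta}0s, \qquad u=\mat10{\gamma\alpha^{-1}}s\mat\alpha\beta01
  \]
  writes $u$ as a product of two non-units of $\Lambda$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
  The first product in \eqref{eq:two} consists of $m+2$ non-units, so $\max\sL(a_m) \ge m+2$.

  The matrix $\diag(\Pi^2,1)$ is an atom, because a product of two non-degenerate non-units has $v(\alpha) \ge 4$. Suppose that $w=xy$ with non-units $x$ and $y$. Then $\{v(\alpha_x),v(\alpha_y)\}=\{0,3\}$, and the factor with $v(\alpha)=0$ is degenerate. This contradicts statement 1 or 2 of Lemma~\ref{lemma:cut}. So $w$ is an atom and $2 \in \sL(a_m)$.

  Finally, let $a_m=u_1\cdots u_k$ with atoms $u_l$ and $k \ge 4$. The numbers $v(\alpha_{u_l})$ have sum $5$, so at most two of them are positive. Hence at least two of the atoms are degenerate. We show that every $u_l$ satisfies the hypothesis of Lemma~\ref{lemma:small}. For this we may assume that $u_l$ is degenerate and $v(\alpha_{u_l}) \ge 2$.

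  \smallskip
  \noindent\textbf{Case 1.} \emph{Some $u_j$ with $j>l$ is degenerate.}
  By statement 3 of Lemma~\ref{lemma:cut}, the product $x=u_1\cdots u_l$ has $v(\alpha_x)=2$ and $v(\gamma_x)=6$. If $l>1$, then $u_1\cdots u_{l-1}$ is a non-unit with $v(\alpha)=0$. It is therefore degenerate, contrary to statement 2. So $l=1$ and $v(\gamma_{u_l})=6$.

  \smallskip
  \noindent\textbf{Case 2.} \emph{No $u_j$ with $j>l$ is degenerate.}
  Then $u_1\cdots u_{l-1}$ is degenerate. By statement 3, the product $y=u_l\cdots u_k$ has $v(\alpha_y)=3$ and $v(\beta_y)=0$. Each factor of $y$ has $v(\alpha) \ge 2$. So $l=k$ and $v(\beta_{u_l})=0$.

  \smallskip
  Thus $\nu(u_l) \le 11$ for all $l$. It follows that $11k \ge 6m+5$, and hence $k>m/2$.
\end{proof}

\begin{remark}
  Quaternion orders over discrete valuation rings have finite sets of distances (\cite[Theorem 1.1]{baeth-smertnig18}). The order $\Lambda$ shows that this result does not extend to all central simple algebras. We have not tried to minimize the degree of the algebra, which is $12$ in our example.
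\end{remark}

\begin{thebibliography}{99}

\bibitem{baeth-smertnig15}
N.~R. Baeth and D.~Smertnig.
\newblock Factorization theory: from commutative to noncommutative settings.
\newblock {\em J. Algebra}, 441:475--551, 2015.

\bibitem{baeth-smertnig18}
N.~R. Baeth and D.~Smertnig.
\newblock Arithmetical invariants of local quaternion orders.
\newblock {\em Acta Arith.}, 186:143--177, 2018.

\bibitem{barendrecht21}
C.~Barendrecht.
\newblock Elasticities of orders in central simple algebras.
\newblock arXiv:2110.08047, 2021.

\bibitem{emv13}
J.~S. Ellenberg, P.~Michel, and A.~Venkatesh.
\newblock Linnik's ergodic method and the distribution of integer points on spheres.
\newblock In {\em Automorphic representations and $L$-functions}. Tata Inst. Fund. Res., Mumbai, 2013.

\bibitem{estes91}
D.~R. Estes.
\newblock Factorization in hereditary orders.
\newblock {\em Linear Algebra Appl.}, 157:161--164, 1991.

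\bibitem{frisch13}
S.~Frisch.
\newblock A construction of integer-valued polynomials with prescribed sets of lengths of factorizations.
\newblock {\em Monatsh. Math.}, 171:341--350, 2013.

\bibitem{froehlich75}
A.~Fr\"ohlich.
\newblock Locally free modules over arithmetic orders.
\newblock {\em J. Reine Angew. Math.}, 274/275:112--124, 1975.

\bibitem{furstenberg77}
H.~Furstenberg.
\newblock Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions.
\newblock {\em J. Analyse Math.}, 31:204--256, 1977.

\bibitem{fko82}
H.~Furstenberg, Y.~Katznelson, and D.~Ornstein.
\newblock The ergodic theoretical proof of Szemer\'edi's theorem.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 7:527--552, 1982.

\bibitem{ghk06}
A.~Geroldinger and F.~Halter-Koch.
\newblock {\em Non-unique factorizations}.
\newblock Chapman \& Hall/CRC, Boca Raton, FL, 2006.

\bibitem{kainrath99}
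F.~Kainrath.
\newblock Factorization in Krull monoids with infinite class group.
\newblock {\em Colloq. Math.}, 80:23--30, 1999.

\bibitem{margulis91}
G.~A. Margulis.
\newblock {\em Discrete subgroups of semisimple Lie groups}.
\newblock Springer, Berlin, 1991.

\bibitem{mautner57}
F.~I. Mautner.
\newblock Geodesic flows on symmetric Riemann spaces.
\newblock {\em Ann. of Math. (2)}, 65:416--431, 1957.

\bibitem{prasad77}
G.~Prasad.
\newblock Strong approximation for semi-simple groups over function fields.
\newblock {\em Ann. of Math. (2)}, 105:553--572, 1977.

\bibitem{reiner75}
I.~Reiner.
\newblock {\em Maximal orders}.
\newblock Academic Press, London, 1975.

\bibitem{smertnig13}
D.~Smertnig.
\newblock Sets of lengths in maximal orders in central simple algebras.
\newblock {\em J. Algebra}, 390:1--43, 2013. arXiv:1306.0834.

\bibitem{smertnig19}
D.~Smertnig.
\newblock Factorizations in bounded hereditary Noetherian prime rings.
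\newblock {\em Proc. Edinb. Math. Soc. (2)}, 62:395--442, 2019.

\bibitem{smertnig26}
D.~Smertnig.
\newblock Divide and transfer: non-unique factorizations beyond commutativity.
\newblock arXiv:2602.06222, 2026.

\bibitem{smertnig-voight19}
D.~Smertnig and J.~Voight.
\newblock Definite orders with locally free cancellation.
\newblock {\em Trans. London Math. Soc.}, 6:53--86, 2019.

\bibitem{swan80}
R.~G. Swan.
\newblock Strong approximation and locally free modules.
\newblock In {\em Ring theory and algebra, III}, pages 153--223. Dekker, New York, 1980.

\bibitem{swan83}
R.~G. Swan.
\newblock Projective modules over binary polyhedral groups.
\newblock {\em J. Reine Angew. Math.}, 342:66--172, 1983.

\bibitem{weil74}
A.~Weil.
\newblock {\em Basic number theory}.
\newblock Springer, New York, third edition, 1974.

\bibitem{yu17}
C.-F. Yu.
\newblock Notes on locally free class groups.
\newblock arXiv:1506.04697, 2015.

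\end{thebibliography}

\end{document}
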